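\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\conv}{\operatorname{conv}}

\title[Developability of fractional Sobolev isometric immersions]
{An elementary proof of developability for\\ fractional Sobolev isometric immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53A05, 46E35}
\keywords{Isometric immersions, developable surfaces, fractional Sobolev spaces, short maps}

\begin{document}

\begin{abstract}
Li, Pakzad and Schikorra proved that $W^{1+s,2/s}_{loc}$ isometric immersions of
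planar domains into $\R^3$ are $c^{1,s/2}$ and developable when $2/3\le s<1$. We give
a short, self-contained proof. A winding number argument produces a straight segment
through every point, before the gradient is known to be continuous. Regularity and
developability then follow from elementary inequalities for $1$-Lipschitz maps. The
proof also covers the borderline little Besov class.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the main theorem of Li, Pakzad and Schikorra
\cite{LPS}, in its full range of exponents. Beyond calculus and mollification, the
proof needs only the integral formula for the degree of a smooth planar map and two
textbook facts on convex hulls in the plane.

\subsection{Background}
A $C^2$ isometric immersion of a flat domain into $\R^3$ is developable, by Hartman and
Nirenberg \cite{HN}, whereas a $C^1$ one need not be, by Nash and Kuiper
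\cite{Nash,Kuiper}. Pogorelov \cite{Po} showed that a $C^1$ surface is developable if
its Gauss image has measure zero, and Korobkov \cite{Ko1,Ko2} obtained related results
for $C^1$ functions with a small gradient range. Developability was proved for
$W^{2,2}$ isometric immersions by Pakzad \cite{Pa}, building on Kirchheim \cite{Ki},
and for $c^{1,2/3}$ ones by De Lellis and Pakzad \cite{DLP}, building on Lewicka and
Pakzad \cite{LP}.

The proof in \cite{LPS} for the fractional scale has several layers. The second
fundamental form is defined as a distributional product and, through the Codazzi
equations, is written as the gradient of a map $f$. A product rule for distributional
Jacobians shows that the Jacobian of $f$ vanishes. The continuity of $f$ comes from a
theorem of Li and Schikorra \cite{LS}. A degree argument shows that the image of $f$ is
a null set, Korobkov's theorem provides rulings for $f$, and these are finally carried
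back to the immersion. More recently, Newell and Nguyen \cite{NN} derived the Gauss
equation for $C^1\cap W^{1+2/3,3}$ embeddings of general metrics. They assume $C^1$
regularity, and their applications to rigidity go through Pogorelov's theory. None of
these results is used below.

\subsection{Main results}
Let $\Omega\subset\R^2$ be open. An \emph{isometric immersion} is a locally Lipschitz
map $u:\Omega\to\R^3$ with $(\nabla u)^T\nabla u=\mathrm{Id}$ almost everywhere. Every
Sobolev solution of this equation has such a representative. As in \cite{DLP,LPS}, a
$C^1$ map $u$ is \emph{developable} if each $x\in\Omega$ near which $u$ is not affine
lies on a line $\ell$ such that $\nabla u$ is constant on the component of
$\ell\cap\Omega$ containing $x$. We write $u\in c^{1,\alpha}$ if $\nabla u$ is locally
a $C^{0,\alpha}$ limit of smooth maps.

\begin{theorem}[{\cite[Theorem 1]{LPS}}]\label{thm:main}
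Let $\frac23\le s<1$. Every isometric immersion
$u\in W^{1+s,2/s}_{loc}(\Omega,\R^3)$ is of class $c^{1,s/2}$ and is developable.
\end{theorem}

The same proof works under a weaker assumption.

\begin{theorem}\label{thm:besov}
Let $\frac23\le s<1$. The conclusions of Theorem~\ref{thm:main} hold for every
isometric immersion $u:\Omega\to\R^3$ such that, for each compact $K\subset\Omega$,
\begin{equation}\label{eq:besov}
\|\nabla u(\cdot+h)-\nabla u\|_{L^{2/s}(K)}=o(|h|^s)\qquad\text{as }h\to0 .
\end{equation}
\end{theorem}

\begin{remark}
For $s=2/3$, Theorem~\ref{thm:besov} covers gradients in the little Besov space
$b^{2/3}_{3,\infty}$, a case conjectured in \cite[Section 2.2]{LPS}. It also contains
the $c^{1,2/3}$ theorem of \cite{DLP}. One cannot replace $o$ by $O$ in
\eqref{eq:besov}. Indeed, the cone
$u=\frac r2(\cos2\vartheta,\sin2\vartheta,\sqrt3)$ considered in \cite{LPS} is not
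$C^1$, and it satisfies
$|\nabla u(x+h)-\nabla u(x)|\le C\min\{1,|h|/|x|\}$.
\end{remark}

\begin{remark}
Theorems 2 and 3 of \cite{LPS}, on planar maps with vanishing Jacobian and on the
product rule, are steps of the original proof and have their own interest. We bypass
them and do not reprove them.
\end{remark}

The simplification comes from using that $u$ is $1$-Lipschitz on convex sets. If $u$
agrees with an affine isometry at three points, it does so on the triangle they span.
To find a straight segment through $x$, it is therefore enough to surround $x$ by
points at which $u$ agrees with one affine isometry. If there were no such points, a
smooth function of the tangent map of the mollified immersion would wind once around
the origin on a circle about $x$. This is impossible, because the minors of the second
derivatives tend weakly to zero.

Several ingredients are borrowed. Lemma~\ref{lem:moll} is the commutator estimate of
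Constantin, E and Titi \cite{CET}, brought to isometric immersions by Conti, De Lellis
and Sz\'ekelyhidi \cite{CDS}, together with an observation of Schoen and Uhlenbeck
\cite{SU}. Proposition~\ref{prop:minors} is a variant of computations in \cite{CDS} and
\cite[Sections 4 and 6]{LPS}. Degree theory already appears in \cite{Po,Ki,CDS,LP}.
Lemma~\ref{lem:defect} belongs to the elementary theory of $1$-Lipschitz maps; see
Ciosmak \cite[Section 3]{Ci}, who uses the same defect to compare the sets on which
such a map is isometric. Gluing separating vectors by a partition of unity is a
standard device in fixed point theory \cite{Br}. Related in spirit are the convex hull
property of convex solutions of $\det\nabla^2v=0$ \cite{RT} and Z\"ust's factorization
of H\"older maps through trees \cite{Zu}. The arguments for
Propositions~\ref{prop:segment} and~\ref{prop:defect} are, to our knowledge, new.

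Section~\ref{sec:prelim} fixes notation and collects two elementary lemmas.
Section~\ref{sec:minors} treats the minors of the mollified immersions, and
Section~\ref{sec:segments} constructs the straight segments. Regularity is proved in
Section~\ref{sec:reg} and developability in Section~\ref{sec:dev}.

\section{Preliminaries on mollification and short maps}\label{sec:prelim}

\subsection{Notation}
Throughout, $u$ satisfies the assumptions of Theorem~\ref{thm:main} or of
Theorem~\ref{thm:besov}, and
\[
F:=\nabla u,\qquad p:=2/s\in(2,3].
\]
Matrices carry the Hilbert--Schmidt norm, and $\lesssim$ denotes an inequality up to a
constant independent of the small parameters. For a closed disk $K\subset\Omega$ set
\[
E_K(\e):=\sup_{0<\delta\le\e}\ \delta^{-4}
\iint_{\{y,z\in K,\ |y-z|\le\delta\}}|F(y)-F(z)|^p\,dy\,dz .
\]
This function of $\e$ is nondecreasing. The fractional regularity of $u$ will be used
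only through the fact that
\begin{equation}\label{eq:H}
\lim_{\e\to0}E_K(\e)=0 .
\end{equation}
In the setting of Theorem~\ref{thm:main}, the Gagliardo integrand
$|F(y)-F(z)|^p/|y-z|^{2+sp}$ is integrable on $K\times K$. Since $2+sp=4$, its integral
over $\{|y-z|\le\e\}$ bounds $E_K(\e)$, and \eqref{eq:H} follows. In the setting of
Theorem~\ref{thm:besov}, \eqref{eq:H} follows by integrating the $p$th power of
\eqref{eq:besov} over $|h|\le\delta$.

\subsection{Mollification estimates}
Fix $0\le\varphi\in C_c^\infty(B_1(0))$ with $\int\varphi=1$, and put
\[
\varphi_\e:=\e^{-2}\varphi(\cdot/\e),\qquad u_\e:=u*\varphi_\e,\qquad
\g_\e:=(\nabla u_\e)^T\nabla u_\e .
\]
The gradients $\nabla u_\e$ have operator norm at most $1$, and $u_\e\to u$ locally
uniformly.

\begin{lemma}\label{lem:moll}
Let $B\Subset\Omega$ be a disk. As $\e\to0$,
\begin{itemize}
\item[(i)] $\g_\e\to\mathrm{Id}$ uniformly on $\overline B$;
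\item[(ii)] $\displaystyle\int_B|\nabla\g_\e|\,(1+|\nabla^2u_\e|)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a slightly larger closed disk. For $x\in\overline B$ and small
$\e$ define $\rho(x)\ge0$ by
\[
\rho(x)^p:=\e^{-4}\int_{B_\e(x)}\int_{B_\e(x)}|F(y)-F(z)|^p\,dy\,dz .
\]
By the definition of $E_K$ and Fubini's theorem,
\begin{equation}\label{eq:rho}
\sup_{\overline B}\rho^p\lesssim E_K(2\e),\qquad
\int_B\rho^p\lesssim\e^2E_K(2\e).
\end{equation}
Since $\int\p_i\varphi_\e=0$ and $F^TF=\mathrm{Id}$, we have
\begin{align*}
\p_i\nabla u_\e(x)&=\iint\p_i\varphi_\e(x-y)\,\varphi_\e(x-z)\,(F(y)-F(z))\,dy\,dz,\\
\mathrm{Id}-\g_\e(x)&=\frac12\iint\varphi_\e(x-y)\,\varphi_\e(x-z)\,
(F(y)-F(z))^T(F(y)-F(z))\,dy\,dz .
\end{align*}
We apply H\"older's inequality to these two formulas and to the derivative of the
second. As $p\ge2$, this gives
\[
|\nabla^2u_\e|\lesssim\rho/\e,\qquad |\g_\e-\mathrm{Id}|\lesssim\rho^2,\qquad
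|\nabla\g_\e|\lesssim\rho^2/\e .
\]
Now (i) follows from \eqref{eq:rho} and \eqref{eq:H}. For small $\e$ we have
$\rho\le1$, hence $\rho^3\le\rho^p$. Distinguishing the cases $\rho\le\e$ and
$\rho>\e$, we get
\[
|\nabla\g_\e|\,(1+|\nabla^2u_\e|)\lesssim\frac{\rho^2}{\e}+\frac{\rho^3}{\e^2}
\lesssim\e+\frac{\rho^p}{\e^2}.
\]
So the integral in (ii) is $\lesssim\e+E_K(2\e)$.
\end{proof}

\subsection{The defect of a short map}
For $x,y\in\Omega$ define the \emph{defect}
\[
D(x,y):=|x-y|^2-|u(x)-u(y)|^2 .
\]
The map $u$ is $1$-Lipschitz on convex subsets of $\Omega$, so $D(x,y)\ge0$ whenever
$[x,y]\subset\Omega$. We call a segment $[a,b]$ \emph{straight} if
$[a,b]\subset\Omega$ and $D(a,b)=0$. An \emph{affine isometry} is a distance preserving
affine map $\R^2\to\R^3$. Triangles are closed and may be degenerate.

\begin{lemma}\label{lem:defect}
Suppose that all the points below lie in one convex subset of $\Omega$.
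\begin{itemize}
\item[(i)] If $u$ preserves the mutual distances of $a,b,c$, then $u$ agrees with an
affine isometry on the triangle $abc$. In particular, this holds on every straight
segment.
\item[(ii)] If $[a,b]$ is straight and $x=(1-\lambda)a+\lambda b$ with $0<\lambda<1$,
then for all $y\in[a,b]$ and all $z$,
\[
D(y,z)\le\frac{D(x,z)}{\min\{\lambda,1-\lambda\}} .
\]
\item[(iii)] With $\delta_hu(x):=u(x+h)-u(x)$,
\[
|\delta_hu(x)-\delta_hu(y)|^2\le D(x+h,y)+D(x,y+h).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose an affine isometry $A$ that agrees with $u$ at $a,b,c$. Suppose that $u=A$
at two points $y,z$ of the triangle, and let $x\in[y,z]$. Then $u(x)$ lies in the
closed balls with centers $A(y),A(z)$ and radii $|x-y|,|x-z|$. Their only common point
is $A(x)$. So the subset of the triangle on which $u=A$ is convex, and it contains the
vertices.

(ii) By (i), $D(\cdot,z)$ is affine on $[a,b]$, because the quadratic terms cancel. It
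is also nonnegative, so
\[
D(x,z)=(1-\lambda)D(a,z)+\lambda D(b,z)
\ge\min\{\lambda,1-\lambda\}\,\max_{[a,b]}D(\cdot,z).
\]

(iii) Expanding the squares gives
\[
D(x+h,y)+D(x,y+h)-D(x,y)-D(x+h,y+h)=2|h|^2-2\,\delta_hu(x)\cdot\delta_hu(y).
\]
The two subtracted defects are nonnegative. The right-hand side is at least
$|\delta_hu(x)-\delta_hu(y)|^2$, since $|\delta_hu|\le|h|$.
\end{proof}

\section{Hessian minors of the mollified immersions}\label{sec:minors}

The next statement is the only form of the Gauss equation that we need.

\begin{proposition}\label{prop:minors}
Let $B\Subset\Omega$ be a disk. Let $\Phi$ be a smooth function on
$\R^2\times\R^3\times\R^{3\times2}$ that vanishes when its first argument is outside a
compact subset of $B$. Then for all $i,j\in\{1,2\}$ and $k,l\in\{1,2,3\}$,
\[
\lim_{\e\to0}\int_B\Phi(x,u_\e,\nabla u_\e)\;d(\p_iu_\e^k)\wedge d(\p_ju_\e^l)=0 .
\]
\end{proposition}

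\begin{proof}
Write $v=u_\e$ and $\g=\g_\e$. For $2$-forms depending on $\e$, let
$\alpha\simeq\beta$ mean that $\|\alpha-\beta\|_{L^1(B)}\to0$. By
Lemma~\ref{lem:moll}(i), for small $\e$ the map $v$ is an immersion of $\overline B$,
and its unit normal $n$ satisfies $|\nabla n|\lesssim|\nabla^2v|$. Split $d(\p_iv)$
into its normal and tangential parts:
\[
d(\p_iv)=n\,\omega_i+\tau_i,\qquad\omega_i:=n\cdot d(\p_iv).
\]
Both parts are $\lesssim|\nabla^2v|$. Christoffel's identity
\begin{equation}\label{eq:chr}
2\,\p_{ij}v\cdot\p_mv=\p_i\g_{jm}+\p_j\g_{im}-\p_m\g_{ij}
\end{equation}
and Lemma~\ref{lem:moll}(i) show that also $|\tau_i|\lesssim|\nabla\g|$. Hence, by
Lemma~\ref{lem:moll}(ii),
\begin{equation}\label{eq:wedge}
d(\p_iv^k)\wedge d(\p_jv^l)\simeq n^kn^l\,\omega_i\wedge\omega_j .
\end{equation}
This settles the case $i=j$, and by antisymmetry we may assume $(i,j)=(1,2)$. Summing
\eqref{eq:wedge} over $k=l$ gives
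\[
\omega_1\wedge\omega_2\simeq d\theta,\qquad\text{where }\theta:=\p_1v\cdot d(\p_2v).
\]
By \eqref{eq:chr}, $|\theta|\lesssim|\nabla\g|$. The functions $\Phi(x,v,\nabla v)$ are
uniformly bounded. So, up to an error tending to zero, the integral in the statement
equals
\[
\int_B\Psi\,d\theta=-\int_Bd\Psi\wedge\theta,\qquad
\Psi:=\Phi(x,v,\nabla v)\,n^kn^l\in C_c^\infty(B).
\]
Since $|d\Psi|\lesssim1+|\nabla^2v|$, this tends to zero by Lemma~\ref{lem:moll}(ii).
\end{proof}

\section{A straight segment through every point}\label{sec:segments}

We recall the integral formula for the degree \cite[Chapter 1]{Ni}. Let $B$ be a disk
and $w\in C^\infty(\overline B,\R^2)$. If $\psi\in C_c^\infty(\R^2)$ has integral $1$
and is supported in a disk about $0$ disjoint from $w(\p B)$, then
\begin{equation}\label{eq:deg}
\int_B\psi(w)\,dw^1\wedge dw^2=\deg(w,B,0),
\end{equation}
the winding number of $w|_{\p B}$ about $0$.

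\begin{proposition}\label{prop:segment}
If $\overline{B_{4L}(x)}\subset\Omega$, then there is a unit vector $e$ such that
$[x-Le,x+Le]$ is straight.
\end{proposition}

\begin{proof}
Assume $x=0$, and put $B:=B_{4L}(0)$ and $R:=\{2L\le|y|\le4L\}$. Let $\cA$ be the
finite dimensional vector space of affine maps $\R^2\to\R^3$. Consider the compact set
\[
Z:=\{(y,A)\in R\times\cA:\ A\text{ is an affine isometry and }A(y)=u(y)\}
\]
and its slices $Z_A:=\{y:(y,A)\in Z\}$. We claim that
\begin{equation}\label{eq:hull}
0\in\conv Z_A\quad\text{for some }A\in\cA .
\end{equation}

The proposition follows from this claim. By Carath\'eodory's theorem, $0$ is then a
convex combination $\lambda_1y_1+\lambda_2y_2+\lambda_3y_3$ of points of $Z_A$, and we
may assume $\lambda_1\ge\frac13$. By Lemma~\ref{lem:defect}(i), $u$ is isometric on the
triangle $y_1y_2y_3$. This triangle contains $y_1$ and
\[
-\tfrac12y_1=\left(\tfrac32\lambda_1-\tfrac12\right)y_1+\tfrac32\lambda_2y_2
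+\tfrac32\lambda_3y_3 .
\]
As $|y_1|\ge2L$, we can take $e=y_1/|y_1|$.

Suppose that \eqref{eq:hull} is false. For each $A\in\cA$, the separation theorem gives
$\xi_A\in\R^2$ with $\xi_A\cdot y>0$ for all $y\in Z_A$; if $Z_A$ is empty, any vector
will do. Since $Z$ is compact, the same inequality holds for $y\in Z_{A'}$ whenever
$A'$ is close to $A$. Gluing these vectors by a partition of unity on $\cA$, we obtain
a smooth map $\xi:\cA\to\R^2$ with
\[
\xi(A)\cdot y>0\qquad\text{for all }(y,A)\in Z .
\]
Let $T_\e(y)\in\cA$ be the tangent map of $u_\e$ at $y$, and compose it with $\xi$:
\[
T_\e(y):z\mapsto u_\e(y)+\nabla u_\e(y)(z-y),\qquad w_\e(y):=\xi(T_\e(y)).
\]
If $\e_k\to0$ and $y_k\in R$, the sequence $(y_k,T_{\e_k}(y_k))$ is bounded. Its limit
points lie in $Z$, by Lemma~\ref{lem:moll}(i) and the uniform convergence $u_\e\to u$.
Hence there is $c>0$ such that, for all small $\e$,
\[
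w_\e(y)\cdot y\ge c\qquad\text{for all }y\in R .
\]
In particular $|w_\e|\ge c/(4L)$ on $R$. Moreover, the linear homotopy from $w_\e$ to
the identity has no zero on $\p B$, so $\deg(w_\e,B,0)=1$.

Fix $\psi\in C_c^\infty(B_{c/(4L)}(0))$ with integral $1$, and $\eta\in C_c^\infty(B)$
with $\eta=1$ on $B_{2L}(0)$. Since $\psi(w_\e)=0$ on $R$, formula \eqref{eq:deg} gives
\begin{equation}\label{eq:one}
\int_B\eta\,\psi(w_\e)\,dw_\e^1\wedge dw_\e^2=1\qquad\text{for all small }\e .
\end{equation}
On the other hand, when we differentiate $T_\e(y)$ in $y$, the first derivatives of
$u_\e$ cancel:
\[
\p_mT_\e(y):z\mapsto\p_m\nabla u_\e(y)\,(z-y).
\]
Thus $dw_\e^1$ and $dw_\e^2$ are linear combinations of the forms $d(\p_iu_\e^k)$,
with coefficients that are fixed smooth functions of $(y,u_\e,\nabla u_\e)$. The
left-hand side of \eqref{eq:one} is therefore a finite sum of integrals of the type in
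Proposition~\ref{prop:minors}, and it tends to zero. This contradiction proves
\eqref{eq:hull}.
\end{proof}

\section{\texorpdfstring{$c^{1,s/2}$}{c(1,s/2)}-regularity}\label{sec:reg}

Fix a closed disk $K=\overline{B_{5L}(x_0)}\subset\Omega$ and set
\[
\mu(r):=\bigl(r\,E_K(9r)/L\bigr)^{1/p}.
\]
Since $1/p=s/2$, the quotient $\mu(r)/r^{s/2}$ is nondecreasing, and by \eqref{eq:H}
it tends to zero as $r\to0$. We estimate the defect of two nearby points by sliding
them along their straight segments to a place where $F$ oscillates little.

\begin{proposition}\label{prop:defect}
If $x,y\in B_L(x_0)$ and $0<r:=|x-y|\le L/24$, then $D(x,y)\lesssim r^2\mu(r)^2$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:segment} gives straight segments $[x-Le,x+Le]$ and
$[y-Le',y+Le']$ in $K$, where $e,e'$ are unit vectors. Applying
Lemma~\ref{lem:defect}(ii) in each variable, with $\lambda\in[\frac14,\frac34]$, we get
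\begin{equation}\label{eq:slide}
D(x,y)\le16\,D(x+te,\,y+t'e')\qquad\text{for }|t|,|t'|\le L/2 .
\end{equation}
Choose Cartesian coordinates in which $x=0$ and $e=(1,0)$.

Suppose first that $|e_2'|>4r/L$. Then $t':=-y_2/e_2'$ satisfies $|t'|<L/4$, and
$y+t'e'=te$ for some $|t|\le r+L/4\le L/2$. So the two segments meet, and
\eqref{eq:slide} gives $D(x,y)=0$.

Suppose now that $|e_2'|\le4r/L$, so that $|e_1'|\ge\frac12$. For $|t|\le L/8$, the
number $t':=(t-y_1)/e_1'$ satisfies $|t'|\le L/2$, and
\[
y+t'e'=(t,\sigma(t))\qquad\text{with }|\sigma(t)|\le3r .
\]
Let $J$ be the interval between $0$ and $\sigma(t)$. For almost every $t$, the
derivative of $u(t,\cdot)$ is $\p_2u(t,\cdot)$ and has unit length almost everywhere.
For such $t$,
\[
D\bigl((t,0),(t,\sigma(t))\bigr)=|J|^2-\Bigl|\int_J\p_2u(t,\tau)\,d\tau\Bigr|^2
=|J|\min_{m\in\R^3}\int_J|\p_2u(t,\tau)-m|^2\,d\tau .
\]
Together with \eqref{eq:slide}, this shows that for almost every $|t|\le L/8$ and all
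$m\in\R^3$,
\begin{equation}\label{eq:slice}
D(x,y)\le48\,r\int_{-3r}^{3r}|\p_2u(t,\tau)-m|^2\,d\tau .
\end{equation}
The rectangle $(-L/8,L/8)\times(-3r,3r)\subset K$ contains at least $L/(48r)$ disjoint
squares of the form $I\times(-3r,3r)$ with $|I|=6r$. Each has diameter less than $9r$.
By the definition of $E_K(9r)$, one of them, say $Q=I\times(-3r,3r)$, satisfies
\[
\fint_Q\fint_Q|F(z)-F(z')|^p\,dz\,dz'\lesssim\frac rL\,E_K(9r)=\mu(r)^p .
\]
Take $m=\fint_Q\p_2u$ in \eqref{eq:slice} and average over $t\in I$. By Jensen's
inequality,
\[
D(x,y)\le8\int_Q|\p_2u-m|^2\lesssim r^2\mu(r)^2 .\qedhere
\]
\end{proof}

It remains to pass from second differences to the gradient, which is done by the
classical dyadic argument (compare \cite[Chapter V]{St}).

\begin{corollary}\label{cor:reg}
The map $u$ is of class $c^{1,s/2}$ in $\Omega$.
\end{corollary}

\begin{proof}
For a unit vector $e$ and $0<t\le L/48$, let $q_t:=\delta_{te}u/t$. By
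Lemma~\ref{lem:defect}(iii) and Proposition~\ref{prop:defect},
\begin{equation}\label{eq:q}
|q_t(x)-q_t(y)|\lesssim\mu(2t)\qquad
\text{for }x,y\in B_{L/2}(x_0),\ |x-y|\le t .
\end{equation}
Since $q_t(x)$ is the mean of $q_{t/2}(x)$ and $q_{t/2}(x+te/2)$, it follows that
$|q_t-q_{t/2}|\lesssim\mu(t)$ on $U:=B_{L/4}(x_0)$. Now
$\mu(2^{-k}t)\le2^{-ks/2}\mu(t)$, so $q_{2^{-k}t}$ converges uniformly on $U$ as
$k\to\infty$. The limit is the weak derivative $\p_eu$, which is therefore continuous
and satisfies $|\p_eu-q_t|\lesssim\mu(t)$ on $U$. Thus $u\in C^1(U)$, and \eqref{eq:q}
with $t=|x-y|$ gives
\[
|F(x)-F(y)|\lesssim\mu(2|x-y|)=o(|x-y|^{s/2})\qquad
\text{for }x,y\in U,\ |x-y|\le L/48 .
\]
Finally, on any disk $U'\Subset U$ we have, for small $\e$ and $\delta$,
\[
[F-F*\varphi_\e]_{C^{0,s/2}(U')}\lesssim
\delta^{-s/2}\mu(2\delta)+\delta^{-s/2}\|F-F*\varphi_\e\|_{C^0(U')} ,
\]
as one sees by treating the pairs with $|x-y|\le\delta$ and $|x-y|>\delta$ separately.
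Letting $\e\to0$ and then $\delta\to0$ shows that $F*\varphi_\e\to F$ in
$C^{0,s/2}(U')$. Since $x_0$ was arbitrary, the corollary follows.
\end{proof}

\section{Developability}\label{sec:dev}

We now know that $u\in C^1$, so $(\nabla u)^T\nabla u=\mathrm{Id}$ everywhere. We first
check that the tangent plane does not turn along a straight segment. For the theory of
$C^1$ surfaces with this property, which goes back to Burago and Shefel', see
\cite{Sa}.

\begin{lemma}\label{lem:const}
The gradient $\nabla u$ is constant on every straight segment.
\end{lemma}

\begin{proof}
Let $x,y$ be interior points of the segment. We work in a convex neighborhood of the
segment contained in $\Omega$. Since $|\nabla u(x)h|=|h|$, we have
$D(x,x+h)=o(|h|^2)$ as $h\to0$, and likewise $D(y,y+h)=o(|h|^2)$. By
Lemma~\ref{lem:defect}(iii) and (ii),
\[
|\delta_hu(x)-\delta_hu(y)|^2\le D(y,x+h)+D(x,y+h)
\lesssim D(x,x+h)+D(y,y+h)=o(|h|^2).
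\]
Hence $\nabla u(x)=\nabla u(y)$. The endpoints follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:besov}]
The regularity statement is Corollary~\ref{cor:reg}. Let $x\in\Omega$ be a point near
which $u$ is not affine. By Proposition~\ref{prop:segment}, there is a straight segment
$[x-Le,x+Le]$. Put $a:=x-Le$ and
\[
t_*:=\sup\{t>0:\ [a,x+te]\text{ is straight}\}\ge L .
\]
We claim that either $t_*=\infty$ or $x+t_*e\notin\Omega$.

Otherwise $b:=x+t_*e$ lies in $\Omega$, and $[a,b]$ is straight by continuity. By
Proposition~\ref{prop:segment}, $b$ is the midpoint of a straight segment $[c,c']$ with
$c\neq c'$. We shorten this segment so that the triangle $acc'$ lies in $\Omega$.
Lemma~\ref{lem:defect}(ii) gives
\[
0\le D(c,a),\,D(c',a)\le2D(b,a)=0 .
\]
If $[c,c']$ is parallel to $e$, then one of the straight segments $[a,c]$, $[a,c']$
extends beyond $b$, which contradicts the definition of $t_*$. If it is not, the
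triangle $acc'$ is nondegenerate, and $u$ is affine on it by
Lemma~\ref{lem:defect}(i). But $x$ lies in the open median $(a,b)$, hence in the
interior of this triangle. This contradicts the choice of $x$ and proves the claim.

By Lemma~\ref{lem:const}, $\nabla u$ is constant on $\{x+te:0\le t<t_*\}$. The same
argument applies in the direction $-e$. Therefore $\nabla u$ is constant on the
component of $(x+\R e)\cap\Omega$ containing $x$, and $u$ is developable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} F.~E. Browder, The fixed point theory of multi-valued mappings in
topological vector spaces, \emph{Math. Ann.} 177 (1968), 283--301.

\bibitem{Ci} K.~J. Ciosmak, Leaves decompositions in Euclidean spaces and optimal
transport of vector measures, arXiv:1905.02182.

\bibitem{CET} P. Constantin, W. E and E.~S. Titi, Onsager's conjecture on the energy
conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994),
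207--209.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., $h$-principle and
rigidity for $C^{1,\alpha}$ isometric embeddings, in \emph{Nonlinear Partial
Differential Equations}, Abel Symp. 7, Springer, 2012, 83--116.

\bibitem{DLP} C. De Lellis and M.~R. Pakzad, The geometry of $C^{1,\alpha}$ flat
isometric immersions, arXiv:2001.11000.

\bibitem{HN} P. Hartman and L. Nirenberg, On spherical image maps whose Jacobians do
not change sign, \emph{Amer. J. Math.} 81 (1959), 901--920.

\bibitem{Ki} B. Kirchheim, \emph{Geometry and Rigidity of Microstructures},
Habilitation thesis, Leipzig, 2001.

\bibitem{Ko1} M.~V. Korobkov, Properties of the $C^1$-smooth functions with nowhere
dense gradient range, \emph{Siberian Math. J.} 48 (2007), 1019--1028.

\bibitem{Ko2} M.~V. Korobkov, Properties of $C^1$-smooth mappings with one-dimensional
gradient range, \emph{Siberian Math. J.} 50 (2009), 874--886.

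\bibitem{Kuiper} N.~H. Kuiper, On $C^1$-isometric imbeddings I, II,
\emph{Indag. Math.} 17 (1955), 545--556, 683--689.

\bibitem{LP} M. Lewicka and M.~R. Pakzad, Convex integration for the Monge--Amp\`ere
equation in two dimensions, \emph{Anal. PDE} 10 (2017), 695--727.

\bibitem{LPS} S. Li, M.~R. Pakzad and A. Schikorra, Fractional Sobolev isometric
immersions of planar domains, arXiv:2103.01723.

\bibitem{LS} S. Li and A. Schikorra, $W^{s,\frac ns}$-maps with positive
distributional Jacobians, arXiv:1905.07338.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954),
383--396.

\bibitem{NN} I. Newell and L. Nguyen, Cartan's and Gauss's equations and rigidity
theorems for isometric embeddings in low Sobolev regularity, arXiv:2607.02412.

\bibitem{Ni} L. Nirenberg, \emph{Topics in Nonlinear Functional Analysis}, Courant
Lecture Notes 6, Amer. Math. Soc., 2001.

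\bibitem{Pa} M.~R. Pakzad, On the Sobolev space of isometric immersions,
\emph{J. Differential Geom.} 66 (2004), 47--69.

\bibitem{Po} A.~V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, Transl.
Math. Monogr. 35, Amer. Math. Soc., 1973.

\bibitem{RT} J. Rauch and B.~A. Taylor, The Dirichlet problem for the multidimensional
Monge--Amp\`ere equation, \emph{Rocky Mountain J. Math.} 7 (1977), 345--364.

\bibitem{Sa} I.~Kh. Sabitov, On the developable ruled surfaces of low smoothness,
\emph{Siberian Math. J.} 50 (2009), 919--928.

\bibitem{SU} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem
for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton Univ. Press, 1970.

\bibitem{Zu} R. Z\"ust, Some results on maps that factor through a tree,
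arXiv:1408.5619.

\end{thebibliography}

\end{document}
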